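# A spiral seed for positive representations with zero Casimirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ip and Man's theorem embeds the Drinfeld double of $\mathfrak{sl}_{n+1}$, modulo its Casimir elements, in a skew-symmetrizable quantum cluster algebra, and obtains from this an irreducible positive representation. We give a direct proof. We write down a seed whose mutable vertices lie on one spiral and work in that seed throughout. The last Chevalley generator is an iterated commutator with the sum along the spiral, and the Casimirs vanish by a congruence modulo $n+1$.

## 1. Statement and background

Fix $n\ge1$, and put $m=n+1$ and $N=n(n+1)/2$. Let $(a_{ij})$ be the Cartan matrix of $\mathfrak{sl}_m$. The double $\mathfrak D$ is generated by $e_i,f_i$ and commuting invertible elements $K_i,K_i'$, for $1\le i\le n$. Conjugation by $K_i$ multiplies $e_j$ by $q^{a_{ij}}$ and $f_j$ by $q^{-a_{ij}}$, and conjugation by $K_i'$ does the opposite. The other relations are the quantum Serre relations and
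$$[e_i,f_j]=\delta_{ij}(q-q^{-1})(K_i'-K_i).$$
Setting $K_iK_i'=1$ gives $U_q(\mathfrak{sl}_m)$. Let $C_1,\dots,C_n$ be the Casimir elements of the fundamental representations (see §6).

**Theorem** (the first Main Theorem of [IM], Theorem 4.5 there). *There is a skew-symmetrizable seed $\mathcal X^0$ with $n^2$ mutable and $2n$ frozen vertices, one of multiplier $m$ and the others of multiplier $1$, and a homomorphism $\phi$ from $\mathfrak D$ to its quantum torus, with the following properties.*

- **(a)** *The images of the generators are universally Laurent.*
- **(b)** *The kernel of $\phi$ is $\langle C_1,\dots,C_n\rangle$.*
- **(c)** *Let $q=e^{\pi ib^2}$ with $0<b<1$ and $b^2\notin\mathbb Q$. A polarization gives a representation of $U_q(\mathfrak{sl}(m,\mathbb R))$ on $L^2(\mathbb R^N)$ in which the generators are positive operators and every $C_k$ is zero.*
- **(d)** *This representation is irreducible: a bounded operator that strongly commutes with self-adjoint extensions of the generators is a scalar, whichever extensions are chosen.*

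**Previous proofs.** Ip and Man start from the standard cluster realization [SS1, I1] and apply the Schrader–Shapiro mutation sequence [SS2] to reach a symmetric seed. They track the central parameters along this sequence, compare them with the Casimir eigenvalues, and fold the seed. The folding is studied further in [IY]. For irreducibility they appeal to that of the standard positive representations. Ip and Tan [IT] recently gave a complete proof of strong irreducibility in type $A$, again in the symmetric seed, by recovering the cluster variables explicitly and proving their affiliation with a von Neumann algebra.

**What is new.** Our proof of the theorem uses no earlier cluster realization, no sequence of seeds, no folding theorem and no Casimir eigenvalues. Its combinatorial input is one local identity, formula (1) below. We also prove injectivity and the operator positivity of $e_n$, for which [IM] gives no separate argument.

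Besides textbook facts we use three general results, each stated where it is needed:

- the one-step Laurent criterion;
- the description of the sum of two $q^2$-commuting positive operators;
- for injectivity only, the Joseph–Letzter theorems on the centre.

Our seed has the same size and multipliers as that of [IM]. The theorem does not require the two to be mutation equivalent, and we do not prove that they are.

Ip and Man deduce a second Main Theorem, on parabolic families in any Lie type. Section 8 proves it for $\mathfrak{sl}_m$. In the other types we prove all of it except irreducibility, starting from Ip's parabolic decomposition as they do.

**Borrowed ideas.** Path sums come from [SS1, I1], and our check of the Serre relations is Feigin's [B]. The vertex of multiplier $m$ is from [IM]. Products of dilogarithms acting as Baxter operators appear in [SS3]. Commutators with a conserved quantity are used to shift solutions of quantum $Q$-systems in [DK]. Recovering monomials without $e_n$ is the strategy of [IT].

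## 2. The seed and the homomorphism

Number the points $(r,x)\in\mathbb Z^2$ with $|x|\le r\le n$ row by row, so that $(r,x)$ has number $r^2+r+1+x$. We identify points with their numbers. The *vertices* are all the points except $(n,0)$. The vertices $1,\dots,n^2$ are mutable, and those in row $n$ are frozen.

The quiver consists of the *paths*
$$\begin{aligned}
F_i&:\ (n,-i)\to(n-1,-i)\to\dots\to(i,-i)\to(i,i)\to\dots\to(n,i) &&(i\le n),\\
E_i&:\ (n,i)\to(n-1,i-1)\to\dots\to(n-i,0)\to(n-i+1,-1)\to\dots\to(n,-i) &&(i<n),\\
E_n&:\ (n,n)\to(n-1,n-1)\to\dots\to(0,0),
\end{aligned}$$
the *spiral* $1\to2\to\dots\to n^2+1$, and an arrow $v\to v+1$ of weight $\frac12$ whenever $v$ and $v+1$ are both frozen vertices.

For example, when $n=2$ the paths are $F_1=(6,2,4,8)$, $F_2=(5,9)$, $E_1=(8,3,6)$ and $E_2=(9,4,1)$.

Let $\Lambda$ be the lattice with basis $\epsilon_v$ indexed by the vertices. Let $\langle\epsilon_u,\epsilon_v\rangle$ be the weight of $u\to v$ minus that of $v\to u$. The quantum torus $\mathcal T$ over $\mathbb C[q^{\pm1/2}]$ has basis $X_\lambda$, $\lambda\in\Lambda$, with
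$$X_\lambda X_\mu=q^{-\langle\lambda,\mu\rangle}X_{\lambda+\mu}.$$
The seed $\mathcal X^0$ is obtained by replacing $\epsilon_1$ with $m\epsilon_1$ and giving this vertex multiplier $m$. Its torus is a subalgebra $\mathcal T^0\subset\mathcal T$. We extend scalars to $\Bbbk=\overline{\mathbb C(q)}$ when speaking of $\phi$.

For an arrow $u\to v$ of a path $P$, let $\lambda_{uv}$ be the sum of the basis vectors along $P$ from its start through $u$. Put $\Sigma(P)=\sum_{u\to v}X_{\lambda_{uv}}$. Let $\kappa_i'$ be the sum of all the basis vectors on $F_i$, and for $i<n$ let $\kappa_i$ be the same sum for $E_i$. Put
$$\kappa_n=\sum_{(r,x)}\bigl(n-r+\mathbf 1[\,|x|=r\,]\bigr)\epsilon_{(r,x)},$$
where $\mathbf 1[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Finally put
$$\mu_s=\epsilon_1+\dots+\epsilon_s,\qquad \Omega=\sum_{s=1}^{n^2}X_{\mu_s},\qquad D=\frac{[\Omega,\,\cdot\,]}{q-q^{-1}},\qquad A_k=D^k\Sigma(E_n).$$

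We define $\phi$ by the following formulas, and use the same letters for the generators and their images:
$$f_i=\Sigma(F_i),\qquad e_i=\Sigma(E_i)\ \ (i<n),\qquad e_n=A_0+A_m,\qquad K_i=X_{\kappa_i},\qquad K_i'=X_{\kappa_i'}.$$
These lie in $\mathcal T^0$, because every exponent of $A_k$ has $\epsilon_1$-coordinate $k$.

### The local identity

Two rules can be read off from the list of paths.

- **(R1)** Let $u\to v$ be a path arrow. If $v$ lies on a second path, that path contains $v\to u-1$. If $u$ lies on a second path, that path contains $v+1\to u$.
- **(R2)** The vertices $(r,0)$ and $(r,-r)$ lie on only one path. If $v$ is such a vertex and $u\to v\to w$ on its path, then $u-1=w+1$. Every other vertex lies on one $E$-path and one $F$-path.

Let $\delta_v$ be the basis dual to $\epsilon_v$, with $\delta_v=0$ if $v$ is not a vertex. Put $h_i^\pm=\frac12\sum_ja_{ij}\delta_{(n,\pm j)}$.

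**Lemma 1.** *For an arrow $u\to v$ of $E_i$ (upper sign) or $F_i$ (lower sign),*
$$\langle\lambda_{uv},\cdot\rangle=\delta_u-\delta_{u-1}+\delta_v-\delta_{v+1}-h_i^\pm. \tag{1}$$
*Moreover, for all $i$,*
$$\langle\kappa_i',\cdot\rangle=-\langle\kappa_i,\cdot\rangle=h_i^+-h_i^-. \tag{2}$$

*Proof.* For the first arrow of a path other than $F_n$,
$$\langle\epsilon_u,\cdot\rangle=\delta_v-\delta_{v+1}+\tfrac12(\delta_{u+1}-\delta_{u-1}),\qquad h_i^\pm=\delta_u-\tfrac12(\delta_{u+1}+\delta_{u-1}).$$
For $F_n$ the coefficients of $\delta_{u-1}$ are instead $-1$ and $0$. In both cases (1) follows.

If $u\to v\to w$ on a path, then (R1) and (R2) give
$$\langle\epsilon_v,\cdot\rangle=(\delta_w-\delta_u)+(\delta_{v+1}-\delta_{v-1})+(\delta_{u-1}-\delta_{w+1}).$$
Adding this to (1) for $u\to v$ gives (1) for $v\to w$.

Let $u\to v$ be the last arrow of a path other than $E_n$. Then $v\to u-1$ is the first arrow of the other path with the same index. Adding (1) for these two arrows gives (2), except for $\kappa_n$.

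For $\kappa_n$ we test (2) on the exponents of the $f_i$ and on all the $\kappa_j,\kappa_j'$. These span $\Lambda_{\mathbb Q}$: the $F$-paths give every vertex with $x\ne0$, and $\kappa_j$ then gives $(n-j,0)$. On the $\kappa_j,\kappa_j'$ both sides vanish. On an exponent $\lambda_{uv}$ of $f_i$, formula (1) reduces the claim to
$$(\delta_u-\delta_{u-1}+\delta_v-\delta_{v+1})(\kappa_n)=0.$$
For an arrow between rows $r-1$ and $r$, the left side is $\mathbf 1[r-1=i]-\mathbf 1[r=i+1]=0$. For the arrow $(i,-i)\to(i,i)$, it is $2(n-i+1)-(n-i+2)-(n-i)=0$. ∎

### Pairings along the spiral

Let $1\le s\le n^2$. Formula (1) gives
$$\langle\lambda_{uv},\mu_s\rangle=\mathbf 1[s=v]-\mathbf 1[s=u-1]. \tag{3}$$
Hence, for $u\to v\to w$ on a path,
$$\langle\mu_s,\epsilon_v\rangle=\mathbf 1[s=v]+\mathbf 1[s=v-1]-\mathbf 1[s=w]-\mathbf 1[s=u-1]. \tag{4}$$

Exactly one path arrow enters $s=(r,x)$ from a larger vertex. Its tail is
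$$\rho(s)=(r+1,x)\ \text{ if }x<0,\qquad \rho(s)=(r+1,x+1)\ \text{ if }x\ge0.$$
If $v$ lies on two paths, then $w$ and $u-1$ are the heads of the path arrows leaving $v$. If it lies on one path, both exceed $v$. So for $s<v\le n^2$ the right side of (4) is $\mathbf 1[v=s+1]-\mathbf 1[v=\rho(s)]$.

The last arrow of $E_n$ is $4\to1$. Put $\mu_0=\lambda_{41}+\epsilon_1$ and $\rho(0)=3$. Since $\langle\epsilon_1,\cdot\rangle=\delta_2-\delta_4$, we have
$$\langle\mu_0,\cdot\rangle=\delta_1-\delta_3-h_n^+. \tag{5}$$
Summing over $s<v\le t$ now gives
$$\langle\mu_s,\mu_t\rangle=\mathbf 1[t<\rho(s)]\qquad(0\le s<t\le n^2).$$

Write $s\sim t$ if $\langle\mu_s,\mu_t\rangle\ne0$. Since $\rho$ is increasing,
$$s<j<t\ \text{ and }\ s\sim t\quad\Longrightarrow\quad s\sim j\ \text{ and }\ j\sim t. \tag{6}$$

## 3. Relations among the path sums

**Lemma 2.** *With $A_0$ in place of $e_n$, all relations of $\mathfrak D$ hold, except that $[A_0,f_n]=(q-q^{-1})K_n'$.*

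*Proof.* The commutation relations of $K_i$ and $K_i'$ follow from (2).

*Mixed relations.* Let $u\to v$ be an $F$-arrow, and let $\lambda'$ be the exponent of an $E$-arrow. Then $h_j^-(\lambda')=0$ for all $j$. By (R1), $(\delta_v-\delta_{u-1})(\lambda')$ is $1$ if the $E$-arrow starts at $v$, and $0$ otherwise. Likewise $(\delta_u-\delta_{v+1})(\lambda')$ is $-1$ if the $E$-arrow ends at $u$, and $0$ otherwise. This also holds when $v$ or $u$ is $(r,-r)$, since neither that point nor $(r+1,-r-1)$ is on an $E$-path.

By (1), $[\Sigma(E_i),\Sigma(F_j)]/(q-q^{-1})$ is therefore a sum over the common vertices of the two paths. At a mutable common vertex, the two contributions are the same monomial with opposite signs. Frozen common vertices occur only for $i=j$. The vertex $(n,i)$ contributes $K_i'$, and for $i<n$ the vertex $(n,-i)$ contributes $-K_i$.

*Serre relations.* Let $P,P'$ be paths of the same family, with indices $i,j$, and let $u\to v$ be an arrow of $P$. The path $P'$ contains at most one of $u-1$ and $v+1$, and contains neither unless $|i-j|=1$. By (1), for an exponent $\lambda'$ of $\Sigma(P')$, the pairing $\langle\lambda_{uv},\lambda'\rangle$ is:

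- $1$, if $P'=P$ and $\lambda'$ comes after $\lambda_{uv}$;
- $0$, if $|i-j|\ge2$;
- $\frac12$ on an initial part of $P'$ and $-\frac12$ on the rest, if $|i-j|=1$.

In the last case put $y=X_{\lambda_{uv}}$ and split $g=\Sigma(P')$ accordingly as $g_1+g_2$. Then
$$yg_1=q^{-1}g_1y,\qquad yg_2=qg_2y,\qquad g_2g_1=q^2g_1g_2.$$
These give $g^2y-(q+q^{-1})gyg+yg^2=0$. Now sum over $y$. ∎

## 4. The last generator

Let $\Psi(y)=1+\cdots$ be the power series with $\Psi(q^{-1}y)=(1+y)\Psi(qy)$. Let $\theta_s$ be conjugation by $\Psi(zX_{\mu_s})$ on $\mathcal T_\Bbbk[[z]]$. The functional equation gives three rules:
$$\begin{aligned}
\theta_s(X_\lambda)&=X_\lambda &&\text{if }\langle\mu_s,\lambda\rangle=0,\\
\theta_s(X_\lambda)&=X_\lambda+zX_{\lambda+\mu_s} &&\text{if }\langle\mu_s,\lambda\rangle=1\quad\text{(split)},\\
\theta_s(X_\lambda+zX_{\lambda+\mu_s})&=X_\lambda &&\text{if }\langle\mu_s,\lambda\rangle=-1\quad\text{(merge)}.
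\end{aligned}\tag{7}$$
Put $\Theta_z=\theta_{n^2}\circ\dots\circ\theta_1$. Then $\Theta_z=1-zD+O(z^2)$.

**Lemma 3.** *The automorphism $\Theta_z$ fixes $\Omega$, and it fixes $e_i$ and $f_i$ for $i<n$. Moreover $A_1=X_{\mu_0}$, and $\Theta_z^{-1}A_k=A_k+zA_{k+1}$ for all $k\ge0$.*

*Proof.* Put
$$\Omega_j=\Omega+z\sum_{1\le s\le j<t,\ s\sim t}X_{\mu_s+\mu_t}.$$
Apply $\theta_j$ to $\Omega_{j-1}$. The pairs $X_{\mu_s}+zX_{\mu_s+\mu_j}$ with $s<j$ and $s\sim j$ merge. The terms $X_{\mu_t}$ with $t>j$ and $t\sim j$ split. All other terms are fixed, by (6). The result is $\Omega_j$. Since $\Omega_0=\Omega_{n^2}=\Omega$, we get $\Theta_z\Omega=\Omega$.

Now let $P\ne F_n$ be a path. For $1\le v\le n^2+1$, put
$$\Sigma_v=\Sigma(P)+zX_{\lambda_{uv}+\mu_v}$$
if $P$ has an arrow $u\to v$, and $\Sigma_v=\Sigma(P)$ otherwise. By (3), $\theta_v$ merges the extra term with $X_{\lambda_{uv}}$. It splits the term of the arrow leaving $v+1$, if there is one, and this creates the extra term of $\Sigma_{v+1}$. It fixes everything else. Thus $\theta_v\Sigma_v=\Sigma_{v+1}$.

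The vertex $n^2+1$ lies only on $F_n$, and the vertex $1$ lies only on $E_n$. Hence $\Theta_z$ fixes $e_i$ and $f_i$ for $i<n$, and $\Theta_z(A_0+zX_{\mu_0})=A_0$. The coefficient of $z$ gives $A_1=X_{\mu_0}$. The last assertion follows because $\Theta_z$ commutes with $D$. ∎

Write $[a]_q=(q^a-q^{-a})/(q-q^{-1})$. For $k\ge1$ we now have
$$A_k=\sum_{s_1,\dots,s_{k-1}=1}^{n^2}\ \prod_{j=1}^{k-1}\bigl[\langle\mu_0+\mu_{s_1}+\dots+\mu_{s_{j-1}},\mu_{s_j}\rangle\bigr]_q\ X_{\mu_0+\mu_{s_1}+\dots+\mu_{s_{k-1}}}. \tag{8}$$
In a nonzero term, each $s_j$ is related by $\sim$ to one of $0,s_1,\dots,s_{j-1}$.

**Proposition 4.** *For any scalars $c_1,\dots,c_n$, all relations of $\mathfrak D$ hold with*
$$e_n=A_0+c_1A_1+\dots+c_nA_n+A_m.$$
*In particular, $\phi$ is a homomorphism.*

*Proof.* Put $c_0=c_m=1$ and factor $\sum_kc_kt^k=\prod_j(1+\zeta_jt)$. By Lemma 3, the automorphism $\prod_j\Theta_{\zeta_jz}^{-1}$ fixes $e_i,f_i$ for $i<n$ and sends $A_0$ to $\sum_kc_kz^kA_k$. So this sum satisfies the same relations with those generators as $A_0$ does. The relations are polynomial in $z$, and we set $z=1$. The relations with $K_i,K_i'$ follow from (2).

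It remains to compute $[A_k,f_n]$ for $1\le k\le m$. We have $f_n=X_{\epsilon_{n^2+1}}$. By (3) and (5),
$$\langle\epsilon_{n^2+1},\mu_s\rangle=-\mathbf 1[s=n^2]\qquad(0\le s\le n^2).$$
So only the terms of (8) containing the index $n^2$ contribute.

For a nonzero term put $M_j=\max(0,s_1,\dots,s_j)$, so that $M_{j+1}<\rho(M_j)$. We have
$$\rho(0)=3,\qquad\rho(j^2)=(j+1)^2,\qquad\rho(j^2+1)=(j+1)^2+2\qquad(j\ge1).$$
Hence $M_j\le j^2+1$. Also, if $M_j\le j^2$ for some $j\ge1$, then $M_l<l^2$ for all $l>j$. So the only sequence of length at most $n$ that contains $n^2$ is
$$s_j=j^2+1\ \ (j<n),\qquad s_n=n^2.$$
Each of its entries is related to its predecessor and to no earlier entry, so its coefficient is $1$. Its exponent is $\kappa_n-\epsilon_{n^2+1}$.

Therefore $[A_k,f_n]=0$ for $1\le k\le n$, and $[A_m,f_n]=-(q-q^{-1})K_n$. Lemma 2 finishes the proof. ∎

## 5. Laurentness: proof of (a)

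We use the one-step criterion: *an element of the quantum torus of a seed is universally Laurent if it remains Laurent after each single mutation.* This is [BZ, Theorem 5.1]; see [GS] for the passage to $\mathcal X$-coordinates.

Consider a mutable vertex with basis vector $\epsilon$ and multiplier $d$. By the mutation formula, the mutated torus is graded by the cosets of $\mathbb Z\epsilon$. It contains $X_\lambda$ exactly when $\langle\lambda,\epsilon\rangle\le0$, and it contains $X_\lambda+X_{\lambda+\epsilon}$ when $\langle\lambda,\epsilon\rangle=d$. By (2) it contains $K_i^{\pm1}$ and $K_i'^{\pm1}$.

**Vertices $2\le v\le n^2$.** We first work in $\mathcal T$. By (1), the only exponents of a path sum that can pair positively with $\epsilon_v$ belong to the arrows entering and leaving $v$. They differ by $\epsilon_v$, and their common pairing is at most $1$. By (4), the same holds for $\Omega$, with the exponents $\mu_{v-1}$ and $\mu_v$. So the mutated torus contains $\Omega$ and all path sums.

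In the mutated torus, $\Omega$ still involves only mutable variables, whose pairings are integers. Commutators with $\Omega$ are therefore divisible by $q-q^{-1}$, and every $A_k$ lies in that torus. The mutation preserves the $\epsilon_1$-degree, so the conclusion passes to $\mathcal T^0$.

**The vertex of multiplier $m$.** By (3), the only path exponent that pairs positively with $\epsilon_1$ is $\lambda_{41}$, with pairing $1$. The pairing $\langle\mu_s,\epsilon_1\rangle$ is $1$ for $s=0$, is $-1$ for $s=2,3$, and is $0$ otherwise.

So a term of (8) pairs positively with $\epsilon_1$ only if it avoids the indices $2$ and $3$. No index above $3$ is related to $0$ or $1$, so all its indices equal $1$. Hence, for every $k\ge0$,
$$\text{the part of }A_k\text{ that pairs positively with }\epsilon_1\text{ is }X_{\lambda_{41}+k\epsilon_1}. \tag{9}$$
For $e_n$ this part is $X_{\lambda_{41}}+X_{\lambda_{41}+m\epsilon_1}$, and $\langle\lambda_{41},m\epsilon_1\rangle=m$. This proves (a). ∎

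## 6. The kernel: proof of (b)

**Lemma 5.** *Work over a field in which $q$ is not a root of unity. Let $\mathcal B$ be the algebra generated by the images of all generators except $e_n$. Then $\mathcal B$ contains monomials whose exponents span $\Lambda_{\mathbb Q}$. The radical of the form has basis $\kappa_i+\kappa_i'$, $1\le i\le n$.*

*Proof.* Let $V$ be the $\mathbb Q$-span of $\{\nu:X_\nu\in\mathcal B\}$. Suppose that $Y\in\mathcal B$ has an exponent $\lambda$ such that $\lambda'-\lambda\notin V^\perp$ for every other exponent $\lambda'$ of $Y$. We claim that $\lambda\in V$.

Given $\lambda'$, choose $X_\nu\in\mathcal B$ with $\langle\nu,\lambda'-\lambda\rangle\ne0$. For a suitable scalar $c$, passing from $Y$ to $X_\nu Y-cYX_\nu$ removes the $\lambda'$-term, keeps the $\lambda$-term, and shifts all exponents by $\nu$. Repeating this leaves a single monomial, with exponent in $\lambda+V$. This proves the claim.

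Let $W$ be the space of vectors in $V^\perp$ supported on mutable vertices. Suppose $W\ne0$. Let $s$ be the largest vertex that occurs in an element of $W$, say in $\nu$.

Put $u=s+1=(r,x)$. Some path $P\ne E_n$ has an arrow $u\to v$ with $v>u$: take the $F$-path if $x>0$ or $x=-r$, and the $E$-path otherwise. The difference between $\lambda_{uv}$ and any other exponent of $\Sigma(P)$ is supported on mutable vertices and involves $u$ or $v$. By the choice of $s$, it is not in $V^\perp$. So $\lambda_{uv}\in V$ by the claim. But (1) gives $\langle\lambda_{uv},\nu\rangle=-\delta_s(\nu)\ne0$, a contradiction.

Thus $W=0$, and the claim applies to every exponent of every $f_i$. These exponents and the $\kappa_i,\kappa_i'$ span $\Lambda_{\mathbb Q}$.

By (2), the vectors $\kappa_i+\kappa_i'$ lie in the radical, and any radical vector has equal coordinates at $(n,i)$ and $(n,-i)$. The frozen part of $\kappa_i+\kappa_i'$ is $2\epsilon_{(n,i)}+2\epsilon_{(n,-i)}$. Since $W=0$, these vectors form a basis of the radical. ∎

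### The Casimirs vanish

The Casimirs involve fractional powers of the Cartan generators, so we first fix conventions. Let $\widehat{\mathfrak D}$ be obtained from $\mathfrak D$ by adjoining $K_\nu,K'_\nu$ for all weights $\nu$. Let $\check U=\widehat{\mathfrak D}/(K_\nu K_\nu'-1)$. Grade $\widehat{\mathfrak D}$ by
$$\deg e_i=0,\qquad\deg f_i=\alpha_i,\qquad\deg K_\nu=\deg K_\nu'=\nu.$$
By the PBW theorem, the degree-zero part maps isomorphically onto the subalgebra $U^{\rm ev}\subset\check U$ generated by the $e_i$, $f_iK_i$ and $K_{2\nu}$. We identify the two, so that $\widehat{\mathfrak D}=\bigoplus_\nu U^{\rm ev}K_\nu$.

The Casimir $C_k$ of the $k$-th fundamental representation lies in $U^{\rm ev}$ and is central in $\widehat{\mathfrak D}$. The weights of that representation are congruent to the fundamental weight $\omega_k$ modulo roots, so
$$C_k\in K_{\omega_k}K'_{-\omega_k}\mathfrak D.$$
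The ideal $\langle C_1,\dots,C_n\rangle$ of $\mathfrak D$ is generated by the $C_k$ with these invertible prefactors removed. It equals $\mathfrak D\cap\sum_k\widehat{\mathfrak D}C_k$.

Extend $\phi$ to $\widehat{\mathfrak D}$ by allowing rational exponents. By Lemma 5, every exponent of $\phi(C_k)$ lies in the radical. Its coordinates at the vertices $(n,-i)$ vanish, because $\deg C_k=0$. By Lemma 5 again, such an exponent is $0$.

On the other hand, the coefficient of $\alpha_n$ in $\omega_k$ is $k/m$. Among the $\kappa_i,\kappa_i'$, only $\kappa_n$ involves $\epsilon_1$, and it does so with coefficient $m$. So every exponent of $\phi(C_k)$ has $\epsilon_1$-coordinate congruent to $k\not\equiv0\pmod m$.

Hence $\phi(C_k)=0$. The argument applies whenever $q$ is not a root of unity.

### There is no further kernel

We use the following results of Joseph and Letzter [JL1, JL2]. Let $\mathcal F$ be the ad-locally finite part of $\check U$, and let $Z=\Bbbk[C_1,\dots,C_n]$ be the centre.

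- $U^{\rm ev}$ is the Ore localization of $\mathcal F$ at the elements $K_{-2\nu}$ with $\nu$ dominant.
- $\mathcal F$ is a free $Z$-module.
- The annihilator in $\mathcal F$ of a Verma module is generated by its intersection with $Z$.

Choose a Verma module killed by all the $C_k$. Passing to a Verma submodule, we may assume it is simple. It remains simple over $U^{\rm ev}$, because the $K_{2\nu}$ separate its weight spaces. So $U^{\rm ev}/(C_1,\dots,C_n)$ is primitive, and hence prime. Its skew Laurent extension $R=\widehat{\mathfrak D}/(C_1,\dots,C_n)$ is therefore prime. It is also Noetherian.

Dividing by an ideal that contains a regular element lowers Gelfand–Kirillov dimension by at least one [KL, Chapter 3]. The algebra $\widehat{\mathfrak D}$ has dimension $2N+2n$ and is flat over $Z$. So the $C_k$ form a regular sequence, and $R$ has dimension at most $2N+n$.

By Goldie's theorem, every nonzero ideal of $R$ contains a regular element. So every proper quotient of $R$ has dimension less than $2N+n$. But by Lemma 5, the image of $R$ contains $n^2+2n=2N+n$ monomials with independent exponents. Hence $\phi$ is injective on $R$. This proves (b). ∎

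## 7. The representation: proof of (c) and (d)

By Lemma 5, $\Lambda_{\mathbb R}$ modulo its radical is symplectic of dimension $2N$. The Schrödinger representation on $L^2(\mathbb R^N)$ gives self-adjoint operators $\hat\lambda$, linear in $\lambda$ and zero on the radical, with $[\hat\lambda,\hat\mu]=\langle\lambda,\mu\rangle/2\pi i$. Let $X_\lambda$ act by $e^{2\pi b\hat\lambda}$ on the invariant domain
$$\mathcal S=\bigcap_{\lambda\in\Lambda_{\mathbb R}}\operatorname{Dom}e^{2\pi b\hat\lambda}.$$
Then $K_iK_i'=1$ and $C_k=0$.

The space $\mathcal S$ is dense in every finite intersection of these domains, for the sum of the graph norms. Indeed, in terms of position and momentum, the operators $e^{-t|x|^2}e^{-t|p|^2}$ map into $\mathcal S$. They are Gaussian averages of Weyl unitaries, so they tend strongly to the identity in each graph norm as $t\downarrow0$.

### Positivity

Every generator except $e_n$ is a sum of positive monomials, and so is $A_0$. It remains to show that $A_k\ge0$ for $k\ge1$. This needs an argument, because the $q$-numbers in (8) can be negative.

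We use two standard facts, valid for $0<b<1$ (see [R] and [DSSV, §1]).

1. If $A,B$ are strictly positive self-adjoint operators with $A^{it}BA^{-it}=e^{2\pi b^2t}B$ for real $t$, then $A+B$ is self-adjoint on $\operatorname{Dom}A\cap\operatorname{Dom}B$. This applies to $X_\lambda,X_\mu$ when $\langle\lambda,\mu\rangle=1$.
2. For $z>0$, the rules (7) hold as identities of self-adjoint operators if $\theta_s$ is conjugation by a suitable unitary function of $zX_{\mu_s}$, namely Faddeev's quantum dilogarithm.

Fix $z>0$ and put
$$B=A_1+zA_2=X_{\mu_0}+zX_{\mu_0+\mu_1}+zX_{\mu_0+\mu_2},$$
omitting the last term if $n=1$. Each exponent pairs to $1$ with the later ones. Applying fact 1 twice shows that $B$ is self-adjoint on the intersection of the domains of its terms. So $B$ is essentially self-adjoint on $\mathcal S$.

Write $\bar\Omega,\bar B,\bar A_1$ for the self-adjoint operators obtained by summing the monomials as quadratic forms. Form sums are associative, extend operator sums, and respect unitary conjugation.

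The proof that $\Theta_z\Omega=\Omega$ used only the rules (7), applied to sums with positive coefficients. The identity $\Theta_zB=A_1$ is of the same kind: it consists of a merge at $\theta_1$ and, if $n>1$, a merge at $\theta_2$. So fact 2 gives a unitary $U$ with
$$U\bar\Omega U^*=\bar\Omega,\qquad U\bar BU^*=\bar A_1.$$

Let $\mathcal E\supset\mathcal S$ be the largest subspace of $\operatorname{Dom}\bar\Omega\cap\operatorname{Dom}\bar A_1$ that is invariant under both operators. It does not depend on $z$. The recursion $A_{k+1}=[\bar\Omega,A_k]/(q-q^{-1})$ extends each $A_k$, $k\ge1$, to a symmetric operator on $\mathcal E$.

On $\mathcal E$, the operator $A_1+zA_2$ is a symmetric extension of $B|_{\mathcal S}$, so it is a restriction of $\bar B$. Thus $\mathcal E$ is invariant under $\bar B$ and $\bar\Omega$. Consequently $U\mathcal E\subset\mathcal E$, and $A_1U=U(A_1+zA_2)$ on $\mathcal E$. Taking commutators with $\bar\Omega$ gives
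$$A_kU=U(A_k+zA_{k+1})\quad\text{on }\mathcal E.$$

If $A_k\ge0$ on $\mathcal E$, it follows that $A_k+zA_{k+1}\ge0$ on $\mathcal E$ for every $z>0$. Letting $z\to\infty$ gives $A_{k+1}\ge0$. The induction starts at the monomial $A_1$.

Hence $e_n\ge A_0>0$ on $\mathcal S$. Every generator dominates a monomial, so its Friedrichs extension is a strictly positive self-adjoint operator. This proves (c). ∎

### Irreducibility

Let $T$ be as in (d). Then every generator $Y$ satisfies
$$(TY\psi,\chi)=(T\psi,Y^*\chi)\qquad(\psi,\chi\in\mathcal S).$$
Since $\mathcal S$ is invariant, this identity passes to linear combinations and products. So it holds for every monomial $X_\lambda\in\mathcal B$.

Such a monomial is essentially self-adjoint on $\mathcal S$. Hence $T\bar X_\lambda\subset\bar X_\lambda T$, and $T$ commutes with $e^{it\hat\lambda}$ for all real $t$. By Lemma 5, $T$ commutes with all Weyl unitaries, so it is a scalar. This proves (d) and completes the proof of the theorem. ∎

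## 8. Supplement: the parabolic families

The second Main Theorem of [IM] concerns a simple Lie algebra $\mathfrak g$ and a parabolic subgroup $W_J$ whose components have type $A$. It asserts that there is a family of irreducible positive representations, with $\operatorname{rk}\mathfrak g-|J|$ real parameters, given by universally Laurent generators in a skew-symmetrizable seed.

### The case $\mathfrak g=\mathfrak{sl}_m$

Write $W_J=S_{m_1}\times\dots\times S_{m_\ell}$ with $\sum m_j=m$, so that $\ell-1=n-|J|$. Adjoin radical vectors $\gamma_1,\dots,\gamma_\ell$, subject only to $\sum\gamma_j=0$. Replace the basis vector $m\epsilon_1$ by the $\ell$ vectors $\eta_j=m_j\epsilon_1+\gamma_j$, with multipliers $m_j$.

The relations in Proposition 4 are polynomial in the $c_k$, so we may take the central coefficients defined by
$$\sum_kc_kt^k=\prod_j(1+X_{\gamma_j}t^{m_j}).$$
By (9), the part of $e_n$ that pairs positively with $\eta_j$ is
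$$\sum_{S\subset\{1,\dots,\ell\}}X_{\lambda_{41}+\sum_{l\in S}\eta_l}.$$
This is a sum of binomials of the form required in §5, so the generators are universally Laurent.

Let the $X_{\gamma_j}$ act by arbitrary positive numbers with product $1$. Then all $c_k\ge0$, and §7 gives positivity and irreducibility. This proves the second theorem for $\mathfrak{sl}_m$.

### Other types

As in [IM], we use the standard realization [I1, GS] and Ip's Decomposition Lemma [I2]. We need the following facts.

- The standard seed of $\mathfrak g$ has $2l(w_0)+2\operatorname{rk}\mathfrak g$ vertices and a radical of dimension $2\operatorname{rk}\mathfrak g$. The double embeds in its torus. The generators are universally Laurent, and positive in every polarization.
- For a reduced word of $w_0$ that begins with the standard word for the longest element of $W_J$, this seed is an outer seed glued to the standard seed $\mathbf D_J$ of $\mathfrak g_J$, along the frozen vertices of $\mathbf D_J$.
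- In the tensor product of the two tori, each Cartan generator is $X_\beta\otimes1$ or $X_\beta\otimes K$. Each $e_i$ or $f_i$ is $y\otimes1$ or
$$y\otimes1+X_\alpha\otimes g+y'\otimes K, \tag{10}$$
where $(g,K)$ is $(e_j,K_j)$ or $(f_j,K_j')$ for some $j\in J$.
- In $\mathbf D_J$, each $g$ is a path sum with at least two terms, and (2) holds. No arrow joins the start of an $e$-path to the start of an $f$-path. The radical meets the mutable span in dimension $|J|$.

Replace each component of $\mathbf D_J$ by our seed, with the form scaled according to root length, and replace $g,K$ by their images under $\phi$. The relations persist, because the standard realization of the double of $\mathfrak g_J$ is injective. The exponents of $g$ and $K$ keep their frozen coordinates, so the new generators lie in the new glued torus.

*Laurentness.* At an outer vertex the condition involves only the first tensor factors, which are unchanged. At an inner vertex it is part (a). At a glued vertex $k$, the Cartan generators are handled by (2), and we test (10) coset by coset.

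Write $K=X_\kappa$. Let $k_0$ be the start of the path of $g$, let $k_1$ be the other frozen vertex in $\kappa$, and let $h$ be the corresponding $h_j^\pm$. A monomial $X_\alpha\otimes X_\lambda$ of the middle term is alone in its coset unless
$$(\lambda,k)=(\epsilon_{k_0},k_0)\quad\text{or}\quad(\lambda,k)=(\kappa-\epsilon_{k_1},k_1).$$
These exceptional monomials have the same coefficient and the same pairing with $k$ in both realizations. So only the non-exceptional ones need checking.

In $\mathbf D_J$, the first or the last exponent of $g$ is non-exceptional and satisfies $\langle\lambda,\epsilon_k\rangle=-h(\epsilon_k)$. That monomial passes the test, since the standard generator does. In our seed, every non-exceptional exponent satisfies $\langle\lambda,\epsilon_k\rangle\le-h(\epsilon_k)$. For path sums this is (1). For $A_m$ it follows from (3), (5) and (8), since the index $n^2$ occurs only in the last monomial. So the test still succeeds.

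*Positivity.* The three terms of (10) have degrees $0,1,2$ in the glued vertices. Rescaling those variables by $t>0$ takes polarizations to polarizations. Letting $t\to0$ and $t\to\infty$ in the standard realization shows that the first and third terms are nonnegative in every polarization. This property depends only on their coefficients and on the form on the span of their exponents, which the replacement preserves. The new middle term is positive by (c).

*Parameters.* The inner component of a radical vector is orthogonal to all inner mutable vertices. By Lemma 5, in our seed such vectors form the span of the $\kappa_j,\kappa_j'$. In $\mathbf D_J$ one has in addition the $|J|$ mutable radical vectors. So the replacement lowers both the number of vertices and the dimension of the radical by $|J|$. After setting $K_iK_i'=1$, we obtain positive representations on $L^2(\mathbb R^{l(w_0)})$ with $\operatorname{rk}\mathfrak g-|J|$ real parameters.

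We do not prove irreducibility when $\mathfrak g$ is not of type $A$. In [IM] it is asserted by reference to the type $A$ argument, and [IT] leaves the other types to future work.
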